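\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\LL{\mathbb{L}}
\def\Q{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\ovQ{\overline{\Q}}
\def\fp{\mathfrak{p}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fg{\mathfrak{g}}
\def\h{\mathrm{h}}
\def\hfin{\mathrm{h}_{\mathrm{fin}}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Multiplicative dependence of many iterates]
{Multiplicative dependence of arbitrarily many iterates and the Northcott theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

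\begin{abstract}
Ostafe, Sha, Shparlinski and Zannier have shown that, for suitable polynomials,
only finitely many points of a number field have two multiplicatively dependent
iterates. We treat any fixed number $s$ of iterates, at arbitrary positions, and
let the field vary. For a monic polynomial other than $X^d$, the algebraic numbers
with $s$ dependent iterates have bounded height, unless almost all of their height
is Archimedean. In bounded degree they form a finite set, provided that either the
integral points or a bounded number of initial iterates are left out. For $s=3$
over a number field nothing has to be left out. These results are unconditional.
From a weak $abc$ inequality we also deduce that, for any non-monomial rational
function, all but finitely many points of bounded degree have a multiplicatively
independent orbit.
\end{abstract}

\maketitle

\section{Introduction}

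\subsection{Motivation and background}

By the Northcott theorem, the preperiodic points of a rational function of degree
$d\ge2$ over a number field $\K$ have bounded height, so that finitely many of them
have any given degree. Ostafe, Sha, Shparlinski and
Zannier~\cite[Theorem~4.11]{OSSZ} have replaced the equality of two iterates by
their multiplicative dependence. They consider $f\in\K[X]$ with simple roots (and,
for $d=2$, with the same condition on the second iterate), and show that only
finitely many $\alpha\in\K$ have two dependent iterates.

B\'erczes, Ostafe, Shparlinski and Silverman~\cite[Theorem~1.7]{BOSS} have extended
this to dependence modulo a finitely generated group, again for two iterates and
one field. The results of~\cite{BBGMOS,Sha} allow more terms, but concern a fixed
finite set of functions, and hence iterates at bounded distance from each other.
For a single orbit, Young~\cite[Theorem~1.8]{You2} treats any number of iterates by
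means of primitive divisors. These are available when $0$ is
preperiodic~\cite{IS}, or under the $abc$ conjecture~\cite{GNT}.

Here we remove two restrictions of~\cite[Theorem~4.11]{OSSZ}: that there are only
two iterates, and that the initial point lies in a given field.

\subsection{General notation and convention}

For a place $v$ of a number field $\LL$, the absolute value $|\cdot|_v$ extends one
of the usual absolute values of $\Q$, and $\mu_v=[\LL_v:\Q_v]/[\LL:\Q]$. For
$x\in\LL$ we put
$$
\h(x)=\sum_v\mu_v\log^+|x|_v,\qquad
\hfin(x)=\sum_{v\nmid\infty}\mu_v\log^+|x|_v .
$$
Neither sum depends on $\LL$. For $x\in\Q$, the second is the logarithm of the
denominator of $x$.

Throughout, $\varphi\in\K(X)$ and $f\in\K[X]$ have degree $d\ge2$. A
\emph{monomial} is a function $aX^{\pm d}$. We write $\varphi^{(n)}$ for the $n$-th
iterate, with $\varphi^{(0)}=X$, and $\alpha_n$ for the $n$-th iterate of $\alpha$
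under the map being considered. By ``$s$ iterates'' we mean iterates with $s$
distinct indices $n\ge0$. Non-zero numbers are \emph{multiplicatively dependent}
if a product of their integer powers, with exponents not all zero, equals $1$.

The notations $U\ll V$ and $U=O(V)$ mean $|U|\le cV$, and $U\asymp V$ means
$U\ll V\ll U$. The constants may depend on the data fixed in each statement, but
never on the point or on the indices.

\subsection{Main results and methods}

Let $f$ be monic and not a monomial, and let $s,D\ge1$. We prove the following
unconditionally.

\begin{itemize}
\item For each $\varepsilon>0$, the points $\alpha\in\ovQ$ with $s$ dependent
iterates and with $\hfin(\alpha)\ge\varepsilon\h(\alpha)$ have bounded height
(Theorem~\ref{thm:height}). Their degree is unrestricted.

\item Only finitely many $\alpha$ of degree at most $D$ over $\K$ have $s$
dependent iterates with indices at least $n_0$, where $n_0\ll s\log(2sD)$. For
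non-integral $\alpha$ all indices are allowed (Theorem~\ref{thm:degree}).

\item Only finitely many $\alpha\in\K$ have three dependent iterates
(Theorem~\ref{thm:three}).
\end{itemize}

The main idea is to reduce the exponents of a relation modulo a large power $\ell$
of a prime divisor of $d$. Then the unbounded exponents and indices disappear, and
we obtain a point on a fixed variety $W^\ell=U_1(Y_1)\cdots U_r(Y_r)$, which has
many branches at infinity. In Proposition~\ref{prop:runge} we show that such a
point cannot be very close to one branch. This is Runge's method in several
variables, with Roth's lemma as the zero estimate. For $r=1$ it is an instance of
the Weil decomposition theorem, see~\cite{Bom}. Thue's method has been applied to
other problems of bounded height in~\cite{AMZ}. At a complex place we do not know
the branch, and we cancel it by comparing two distant solutions, as Thue and Siegel
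do. The result on three iterates also uses linear forms in logarithms.

\subsection{Further generalisations}

The finiteness statement one would most like has no restriction on the function,
on the positions, or on the length of a relation:
\begin{quote}
\emph{If $\varphi\in\K(X)$ is not a monomial, then all but finitely many points of
degree at most $D$ have a multiplicatively independent orbit.}
\end{quote}
In Theorem~\ref{thm:orbit} we prove this unconditionally when $0$ and $\infty$ are
preperiodic. For all other $\varphi$ we deduce it from Hypothesis~\ref{hyp:abc}, a
weak case of Vojta's conjecture~\cite{Voj}. For $D=1$, the $abc$ conjecture with an
arbitrary exponent over one number field is enough.

In December 2026 OpenAI announced a proof of Vojta's conjecture, including $abc$
over every number field; we rely for this information on~\cite{HJ,H10}. We have not
checked that work, and so we keep the inequality as an explicit hypothesis. It is
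used only in Theorem~\ref{thm:orbit}~(ii). Without it we do not prove the displayed
statement in general. Even with it, we do not know whether the condition on
$\hfin$ can be removed from Theorem~\ref{thm:height}.

\section{Preliminaries}

\subsection{Heights of iterates}

The canonical height satisfies $\hat\h(\alpha_n)=d^n\hat\h(\alpha)$ and
$\hat\h=\h+O(1)$, see~\cite[Section~3.4]{Silv}. Hence, if $\h(\alpha)$ is large
enough, then
\begin{equation}\label{eq:heights}
\tfrac12d^n\h(\alpha)\le\h(\alpha_n)\le2d^n\h(\alpha),\qquad n\ge0.
\end{equation}
In particular, no $\alpha_n$ is then $0$, $\infty$ or a root of unity.

\subsection{Multiplicative relations and linear forms in logarithms}

The first result is due to Bombieri, Masser and Zannier~\cite[Theorem~1]{BMZ}.

\begin{lemma}\label{lem:BMZ}
If $\varphi_1,\ldots,\varphi_n\in\ovQ(X)$ are multiplicatively independent modulo
constants, then the $\alpha\in\ovQ$ for which
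$\varphi_1(\alpha),\ldots,\varphi_n(\alpha)$ are multiplicatively dependent have
bounded height.
\end{lemma}

The two parts of the next lemma follow from~\cite{LvdP} and~\cite{Mat},
respectively. The constants depend only on $n$ and $\K$.

\begin{lemma}\label{lem:logs}
Let $\K\subset\C$ and $\gamma_1,\ldots,\gamma_n\in\K^*$, and put
$\Omega=\prod_i(1+\h(\gamma_i))$.
\begin{itemize}
\item[(i)] If the $\gamma_i$ are multiplicatively dependent, then they satisfy a
non-trivial relation with exponents $O(\Omega)$.
\item[(ii)] If $x_i$ are integers with $|x_i|\le x$, where $x\ge3$, and
$\gamma=\prod_i\gamma_i^{x_i}\ne1$, then $\log|\gamma-1|\ge-c\,\Omega\log x$.
\end{itemize}
\end{lemma}

\subsection{Roth's lemma}

Let $t=(t_1,\ldots,t_r)$. The \emph{index} of a non-zero power series in $T-t$,
with respect to positive integers $q_1,\ldots,q_r$, is the least value of
$\sum_i\nu_i/q_i$ over the monomials $(T-t)^\nu$ which occur in it. The index of a
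product is the sum of the indices. We use~\cite[Lemma~6.3.7]{BG}.

\begin{lemma}\label{lem:Roth}
Let $G\in\ovQ[T_1,\ldots,T_r]$ be non-zero, with partial degrees at most
$q_1,\ldots,q_r$, and let $\h(G)$ be the projective height of its coefficients.
Let $t\in\ovQ^r$ and $0<\sigma\le1/2$. If $q_{i+1}\le\sigma q_i$ for $i<r$ and
$$
\min_i q_i\h(t_i)\ge\sigma^{-1}(\h(G)+4rq_1),
$$
then the index of $G$ at $t$ is at most $2r\sigma^{1/2^{r-1}}$.
\end{lemma}

\subsection{Integral points and the $abc$ inequality}

We need Siegel's theorem for points of bounded degree on the line; see
Levin~\cite{Lev}.

\begin{lemma}\label{lem:Levin}
Let $Z\subset\PP^1(\K)$ have more than $2D$ elements, and let $S$ be a finite set
of primes of $\K$. There are only finitely many $y\in\PP^1(\ovQ)$ with
$[\K(y):\K]\le D$ which are not congruent to any point of $Z$ modulo any prime of
$\K(y)$ not lying above $S$.
\end{lemma}

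For a number field $\LL$ and $x\in\LL\setminus\{0,1\}$, put
$$
\delta_\LL=\frac{\log|\operatorname{disc}\LL|}{[\LL:\Q]},\qquad
\rho_\LL(x)=\frac1{[\LL:\Q]}\sum_{x\equiv0,1,\infty\bmod\fp}\log\mathrm N\fp .
$$

\begin{hypothesis}\label{hyp:abc}
For each $n$ there is $c(n)$ such that
$\h(x)\le c(n)(\rho_\LL(x)+\delta_\LL+1)$ whenever $[\LL:\Q]\le n$ and
$x\in\LL\setminus\{0,1\}$.
\end{hypothesis}

\section{Arithmetic properties of iterates and their radicals}

\subsection{New zeros and poles of iterates}

Put $Z_0=\{0,\infty\}$, and let $Z_n$ be the set of points of $\PP^1(\ovQ)$ whose
orbit under $\varphi$ first meets $Z_0$ at time $n$. Part~(iii) below is due to
Young~\cite{You1}.

\begin{lemma}\label{lem:levels}
Suppose that $\varphi$ is not a monomial. Then:
\begin{itemize}
\item[(i)] no $Z_n$ is empty, and $\#Z_n\to\infty$;
\item[(ii)] for large $n$, the set $Z_n$ does not meet the orbits of $0$ and
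$\infty$;
\item[(iii)] the $\varphi^{(n)}$, $n\ge0$, are multiplicatively independent modulo
constants;
\item[(iv)] if $\varphi=f$ is a polynomial, there is an integer $E\ge1$ such that
each $f^{(n)}$ has a zero of multiplicity dividing $E$ which is not a zero of any
earlier iterate.
\end{itemize}
\end{lemma}

\begin{proof}
The union $Z$ of the $Z_n$ satisfies $\varphi^{-1}(Z)\subseteq Z$. If it were
finite, it would have at most two points~\cite[Theorem~1.6]{Silv}, and $\varphi$
would be a monomial. So $Z$ is infinite. The $Z_n$ are finite and disjoint, and
$\varphi(Z_{n+1})\subseteq Z_n$, so none is empty. For large $n$, the set $Z_n$
contains no critical value, and neither $\varphi(0)$ nor $\varphi(\infty)$. Then
$\#Z_{n+1}=d\,\#Z_n$, which proves~(i).

An infinite orbit visits $Z_0$ at most twice, so every orbit contains only finitely
many points of $Z$. This gives~(ii). A point of $Z_n$ is a zero or pole of
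$\varphi^{(n)}$ and of no earlier iterate, which gives~(iii).

For~(iv), let $E$ be the product of the ramification indices of $f$ at its finite
critical points, and take a finite $\theta\in Z_n$. Its multiplicity as a zero of
$f^{(n)}$ is the product of the ramification indices at the distinct points
$\theta,f(\theta),\ldots,f^{(n-1)}(\theta)$.
\end{proof}

\subsection{Iterates of large points}

In the rest of this section $f$ is monic and not a monomial. We put
\begin{equation}\label{eq:Fn}
F_n(X)=\frac{f^{(n)}(X)}{X^{d^n}}=\prod_{i=0}^{n-1}F_1\bigl(f^{(i)}(X)\bigr)^{d^{n-1-i}} .
\end{equation}
For a finite place $v$, let $C_v\ge1$ be the largest $v$-adic absolute value of a
coefficient of $f$.

\begin{lemma}\label{lem:large}
{\rm(i)} If $v$ is finite and $|x|_v>C_v$, then for all $n\ge0$,
$$
|f^{(n)}(x)|_v=|x|_v^{d^n},\qquad |F_n(x)-1|_v\le C_v/|x|_v .
$$
{\rm(ii)} Let $\K\subset\C$. There is $e_0\ge1$ such that for all large $x\in\C$
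and all $n\ge0$,
$$
|f^{(n)}(x)|\ge2(|x|/2)^{d^n},\qquad |\log F_1(x)|\asymp|x|^{-e_0}.
$$
\end{lemma}

\begin{proof}
In~(i) the case $n=1$ is the ultrametric inequality. The general case follows
from~\eqref{eq:Fn}, as a disc of radius less than $1$ about $1$ is a group. In~(ii)
we iterate $|f(x)|\ge|x|^d/2$, and use $F_1(X)=1+cX^{-e_0}+\cdots$ with $c\ne0$.
\end{proof}

\subsection{A theorem of Runge type in several variables}

\begin{definition}[\emph{Principal elements}]
Fix $\ell\ge2$. We call $w$ \emph{principal} at $v$ if $|w-1|_v<|\ell|_v$ for
finite $v$, and if $|w-1|_v<1/(2\ell)$ for infinite $v$.
\end{definition}

If $\xi^\ell=1$ and $\xi\ne1$, then $|\xi-1|_v$ is at least $|\ell|_v$ or $4/\ell$,
respectively. Hence two principal elements with the same $\ell$-th power are equal.
At a finite place the principal elements form a group.

For $r\ge1$ and $0<\kappa\le1$ we put
$$
A=1+\lceil4(r+1)/\kappa\rceil,\qquad B=B(r,\kappa)=2A^r .
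$$
The point of the next result is that $B$ depends neither on $\ell$ nor on the
functions $U_i$.

\begin{prop}\label{prop:runge}
Let $U_1,\ldots,U_r\in\ovQ(Y)$ satisfy $U_i(\infty)=1$. Let $\ell_0$ be the
greatest common divisor of $\ell$ and the orders of all their zeros and poles, and
suppose that $\ell/\ell_0\ge B(r,\kappa)$. Then there is $C$ with the following
property. If $\LL$ is any number field and $y_1,\ldots,y_r,w\in\LL$ satisfy
$$
w^\ell=\prod_{i=1}^rU_i(y_i),\qquad \h(y_1)\ge C,\qquad
\h(y_{i+1})\ge C\h(y_i)\quad(i<r),
$$
then
\begin{equation}\label{eq:runge}
\sum_{v:\ w\text{ principal at }v}\mu_v\tau_v<\kappa,
\qquad\text{where}\quad \tau_v=\min_i\frac{\log^+|y_i|_v}{\h(y_i)} .
\end{equation}
\end{prop}

\begin{proof}
Implied constants depend only on $r,\kappa,\ell$ and the $U_i$. We write $c_v$ and
$c'_v$ for non-negative numbers which depend only on these data and on the place of
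$\Q$ below $v$, and which vanish above almost all primes. Thus
$\sum_v\mu_vc_v\ll1$. The value of $c_v$ may change from line to line.

Suppose that $C$ is large and that~\eqref{eq:runge} fails. Put $t_i=1/y_i$ and
$h_i=\h(t_i)$. Write $U_i(1/T)=\prod_a(1-aT)^{n_{i,a}}$, and define by the binomial
series
$$
g=\prod_{i,a}(1-aT_i)^{n_{i,a}/\ell}.
$$
Let $\K_0$ be generated by the numbers $a$ and the $\ell$-th roots of unity. The
sum in~\eqref{eq:runge} is unchanged by extending $\LL$, so we assume
$\K_0\subseteq\LL$. Since $C$ is large, $1-at_i\ne0$ for all $i$ and $a$.

Let $e=\ell/\ell_0$. Then $R=g^e$ is the least positive power of $g$ lying in
$\K_0(T_1,\ldots,T_r)$. By Kummer theory, $g$ has degree $e\ge B$ over this field.
The numbers $\ell^{2j}\binom{n/\ell}{j}$ are integers for $n\in\mathbb Z$. Hence,
for $0\le b<B$, the coefficient of $T^\lambda$ in $g^b$ has $v$-adic absolute value
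at most $\exp(c_v|\lambda|)$, where $|\lambda|=\sum_i\lambda_i$.

\smallskip
\noindent\emph{Step 1: the places.}
Let $\Sigma$ be the set of places at which $w$ is principal and
$\log|y_i|_v>c'_v$ for all $i$. We take $c'_v$ so large that, for $v\in\Sigma$, the
series $g$ converges in a polydisc containing $t$ and $g(t)$ is principal. Then
$g(t)=w$ at these places. One more lower bound on $c'_v$, of the same kind, is
imposed in Step~4. A place which occurs in~\eqref{eq:runge} but is not in $\Sigma$
has $\tau_v\le c'_v/h_1$. Since $h_1\ge C$, we get
\begin{equation}\label{eq:Sigma}
\sum_{v\in\Sigma}\mu_v\tau_v\ge\kappa/2 .
\end{equation}

\smallskip
\noindent\emph{Step 2: the auxiliary function.}
Let $H$ be large compared with $h_r$, and put $q_i=\lfloor H/h_i\rfloor$. We look
for polynomials $P_b$ over $\K_0$, not all zero and of degree at most $q_i$ in
$T_i$, such that
$$
\Phi=\sum_{b=0}^{B-1}P_bg^b=\sum_\lambda\Phi_\lambda T^\lambda
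$$
satisfies $\Phi_\lambda=0$ whenever $\sum_i\lambda_ih_i<AH$. There are
$B\prod_i(q_i+1)$ unknowns and at most $A^r\prod_i(q_i+1)$ equations, that is, at
most half as many. In each equation $|\lambda|\ll q_1$. By Siegel's
lemma~\cite[Section~2.9]{BG} there is a solution in integers of $\K_0$, all of
whose conjugates have absolute value at most $\exp(O(q_1))$. Then $\Phi\ne0$
because $B\le e$, and
\begin{equation}\label{eq:coeff}
|\Phi_\lambda|_v\le\exp\bigl(c_v(q_1+|\lambda|)\bigr).
\end{equation}

\smallskip
\noindent\emph{Step 3: non-vanishing.}
Consider the formal power series in $T-t$ over $\LL$ given by
\begin{equation}\label{eq:gtilde}
\tilde g=w\prod_{i,a}\Bigl(1-\frac{a(T_i-t_i)}{1-at_i}\Bigr)^{n_{i,a}/\ell},
\qquad \tilde\Phi=\sum_bP_b\tilde g^{\,b}.
\end{equation}
At each $v\in\Sigma$, the Taylor series of $g$ at $t$ has the same $\ell$-th power
and the same constant term as $\tilde g$, so it equals $\tilde g$. As $\Sigma$ is
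not empty, $\tilde g^{\,e}=R$.

The norm $\prod_{\xi^e=1}\sum_bP_b(\xi g)^b$ of $\Phi$ is non-zero. It is a fixed
polynomial in $R$ and the $P_b$, of degree $e$ in the latter. Multiplying it by a
fixed power of the denominator of $R$, we obtain a non-zero polynomial $G$ with
partial degrees at most $2\ell q_i$ and with $\h(G)\ll q_1\le H/C$. Since
$\tilde g^{\,e}=R$, the series $\tilde\Phi$ divides $G$ in $\LL[[T-t]]$.

We have $q_{i+1}/q_i\le2/C$ and $q_ih_i\ge H/2$. So Lemma~\ref{lem:Roth} applies to
$G$, with the degrees $2\ell q_i$ and with some $\sigma\ll1/C$. It follows that
some monomial $(T-t)^\nu$ has a non-zero coefficient $\beta\in\LL$ in $\tilde\Phi$,
where $\sum_i\nu_i/q_i\le\eta$ and $\eta=\eta(C)\to0$ as $C\to\infty$. We assume
$\eta\le1$. Then
\begin{equation}\label{eq:nu}
\sum_i\nu_ih_i\le\eta H,\qquad|\nu|\le q_1 .
\end{equation}

\smallskip
\noindent\emph{Step 4: the product formula.}
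By~\eqref{eq:gtilde}, at every place $\log|\beta|_v$ is at most
$$
\sum_iq_i\log^+|t_i|_v+B\log^+|w|_v
+\sum_{i,a}\nu_i\log^+\Bigl|\frac a{1-at_i}\Bigr|_v+c_vq_1 .
$$
All these terms are non-negative, and $\h(w)\ll h_r$. Using~\eqref{eq:nu}, we get
\begin{equation}\label{eq:outside}
\sum_{v\notin\Sigma}\mu_v\log|\beta|_v\le rH+O(h_r+\eta H+H/C).
\end{equation}

For $v\in\Sigma$ we use instead the expansion
$$
\beta=\sum_{\lambda\ge\nu}\Phi_\lambda\binom\lambda\nu t^{\lambda-\nu}.
$$
In each non-zero term $\sum_i(\lambda_i-\nu_i)h_i\ge(A-1)H$, so
$$
|t^{\lambda-\nu}|_v^{1/2}\le\exp\bigl(-\tau_v(A-1)H/2\bigr).
$$
We also have $|t^{\lambda-\nu}|_v^{1/2}\le\exp(-c'_v|\lambda-\nu|/2)$.
By~\eqref{eq:coeff} and~\eqref{eq:nu},
$$
\Bigl|\Phi_\lambda\binom\lambda\nu\Bigr|_v\le\exp\bigl(c_v(q_1+|\lambda-\nu|)\bigr).
$$
With this $c_v$, which does not depend on $c'_v$, we require $c'_v\ge2c_v$ at
finite places and $c'_v\ge2c_v+2$ at infinite ones. Summing the series gives
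$$
\log|\beta|_v\le-\tau_v(A-1)H/2+c_vq_1 .
$$
By~\eqref{eq:Sigma} and the choice of $A$,
$$
\sum_{v\in\Sigma}\mu_v\log|\beta|_v\le-(r+1)H+O(H/C).
$$
Adding~\eqref{eq:outside} and applying the product formula, we find
$H\ll h_r+\eta H+H/C$. This is false when $C$ is large and $H\to\infty$.
\end{proof}

\subsection{From multiplicative relations to radicals}

After division of the exponents by their greatest common divisor, a dependence
between $s$ iterates takes the form
\begin{equation}\label{eq:rel}
\alpha_{n_1}^{k_1}\cdots\alpha_{n_s}^{k_s}=\zeta,\qquad
0\le n_1<\cdots<n_s,\quad\gcd(k_1,\ldots,k_s)=1,
\end{equation}
with a root of unity $\zeta$. We call $M=\sum_ik_id^{n_i}$ the \emph{degree} of
this relation. From now on $p$ is a fixed prime divisor of $d$, and $E$ is as in
Lemma~\ref{lem:levels}~(iv).

\begin{lemma}\label{lem:reduction}
Let $\ell=p^m$ with $m\ge1$. Consider a sequence of points $\alpha\in\ovQ$ with
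$\h(\alpha)\to\infty$, each satisfying a relation~\eqref{eq:rel} with $\ell\mid M$.
After passing to a subsequence, there are $r\le s+1$ and fixed
$U_1,\ldots,U_r\in\K(Y)$ with $U_j(\infty)=1$, and for each $\alpha$ there are
iterates $y_j=\alpha_{b_j}$ and $w\in\K(\alpha)$, such that:
\begin{itemize}
\item[(i)] $y_1=\alpha$, and $\h(y_{j+1})/\h(y_j)\to\infty$ for $j<r$;
\item[(ii)] $\zeta w^\ell=U_1(y_1)\cdots U_r(y_r)$;
\item[(iii)] the number $\ell_0$ of Proposition~\ref{prop:runge} is at most $E^s$;
\item[(iv)] if $M=0$, then $w$ and $\zeta$ lie in the group generated by the
numbers $F_n(\alpha_b)$, $n,b\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that the least non-negative residue $e_i$ of $k_i$ modulo $\ell$ is
constant, and that each gap in the list $0,n_1,\ldots,n_s$ is constant or tends to
infinity. Cutting the list at the gaps of the second kind divides
$\{1,\ldots,s\}$ into consecutive blocks $I_1,\ldots,I_r$. Here $I_1$ consists of
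the $i$ with $n_i$ constant, and may be empty.

Put $b_1=0$, and $b_j=\min_{i\in I_j}n_i-m$ for $j\ge2$. Then~(i) follows
from~\eqref{eq:heights}. For $i\in I_j$ the number $m_i=n_i-b_j$ is constant. Define
$$
U_j=\prod_{i\in I_j}F_{m_i}^{e_i},\qquad M_j=\sum_{i\in I_j}k_id^{m_i}.
$$
For $j\ge2$ all $m_i$ with $i\in I_j$ are at least $m$, so $\ell\mid M_j$. Since
$M=\sum_jM_jd^{b_j}$, also $\ell\mid M_1$. We substitute
$\alpha_{n_i}=y_j^{d^{m_i}}F_{m_i}(y_j)$ in~\eqref{eq:rel} and obtain~(ii) with
$$
w^{-1}=\prod_{j=1}^r\Bigl(y_j^{M_j/\ell}\prod_{i\in I_j}F_{m_i}(y_j)^{(k_i-e_i)/\ell}\Bigr).
$$
If we now write $y_j=\alpha^{d^{b_j}}F_{b_j}(\alpha)$, the total exponent of
$\alpha$ in this product is $M/\ell$. Together with~(ii), this proves~(iv).

Finally, $\sum_{i\in I_j}e_id^{m_i}\equiv M_j\equiv0\pmod\ell$. So $\ell_0$ divides
the multiplicity of every zero of $\prod_{i\in I_j}(f^{(m_i)})^{e_i}$. We apply this
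to the zeros given by Lemma~\ref{lem:levels}~(iv), in decreasing order of $i$. For
the largest $i\in I_j$ we get $\ell_0\mid Ee_i$, for the next one
$\ell_0\mid E^2e_i$, and so on. Thus $\ell_0\mid E^se_i$ for every $i$. Some $e_i$
is prime to $p$, so $\ell_0\mid E^s$.
\end{proof}

\section{Main results}

\subsection{Bounded height of points with dependent iterates}

\begin{theorem}\label{thm:height}
Let $f\in\K[X]$ be monic, of degree at least $2$ and not a monomial. Let $s\ge1$
and $0<\varepsilon\le1$. Then the points $\alpha\in\ovQ$ which have $s$
multiplicatively dependent iterates and satisfy
$\hfin(\alpha)\ge\varepsilon\h(\alpha)$ form a set of bounded height.
\end{theorem}

\begin{proof}
Choose $\ell=p^m\ge E^sB(s+1,\varepsilon/4)$. Suppose that there is a sequence of
such points with $\h(\alpha)\to\infty$, each with a relation~\eqref{eq:rel}. Let
$\Sigma$ be the set of finite places of $\K(\alpha)$ with
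$|\alpha|_v>C_v/|\ell|_v$. Far enough along the sequence,
\begin{equation}\label{eq:denom}
\sum_{v\in\Sigma}\mu_v\log|\alpha|_v\ge\hfin(\alpha)-O(1)\ge\varepsilon\h(\alpha)/2 .
\end{equation}
In particular, $\Sigma$ is not empty. For $v\in\Sigma$, Lemma~\ref{lem:large}~(i)
and~\eqref{eq:rel} give $|\alpha|_v^M=1$. So $M=0$, and Lemma~\ref{lem:reduction}
applies.

All $F_n(\alpha_b)$ are principal at every $v\in\Sigma$, and hence so are $w$ and
all powers of $\zeta$. A root of unity of order $p$ is never principal, so the
order of $\zeta$ is prime to $p$. Thus $\zeta=\zeta_1^\ell$ for a power $\zeta_1$
of $\zeta$. The number $\zeta_1w$ is an $\ell$-th root of $\prod_jU_j(y_j)$, and it
is principal at every $v\in\Sigma$.

For these $v$ we have $\log|y_j|_v=d^{b_j}\log|\alpha|_v$, so
$\tau_v\ge\log|\alpha|_v/(2\h(\alpha))$ by~\eqref{eq:heights}.
Now~\eqref{eq:denom} gives $\sum_{v\in\Sigma}\mu_v\tau_v\ge\varepsilon/4$. In view
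of parts~(i) and~(iii) of Lemma~\ref{lem:reduction}, this contradicts
Proposition~\ref{prop:runge}.
\end{proof}

\subsection{Finiteness of points of bounded degree with dependent iterates}

\begin{theorem}\label{thm:degree}
Let $f\in\K[X]$ be monic, of degree at least $2$ and not a monomial, and let
$s,D\ge1$. There is an integer $n_0\ll_{f,\K}s\log(2sD)$ such that the following
hold for all but finitely many $\alpha\in\ovQ$ with $[\K(\alpha):\K]\le D$:
\begin{itemize}
\item[(i)] any $s$ of the numbers $f^{(n)}(\alpha)$, $n\ge n_0$, are
multiplicatively independent;
\item[(ii)] if $\alpha$ is non-integral at some prime where the coefficients of $f$
are integral, then any $s$ of the numbers $f^{(n)}(\alpha)$, $n\ge0$, are
multiplicatively independent.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\kappa=1/(8D^2[\K:\Q])$, and let $n_0$ be the least integer with
$$
\ell=p^{n_0}\ge E^sB(2s+2,\kappa).
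$$
It has the stated size. If a relation~\eqref{eq:rel} violates~(i), then
$d^{n_0}\mid M$. If it violates~(ii), then $M=0$ by Lemma~\ref{lem:large}~(i). In
both cases $\ell\mid M$.

Suppose that infinitely many $\alpha$ of degree at most $D$ satisfy a relation with
$\ell\mid M$. Their heights tend to infinity. By Theorem~\ref{thm:height} we may
assume $\hfin(\alpha)<\h(\alpha)/2$. So some embedding
$\iota\colon\K(\alpha)\to\C$ satisfies $\log|\iota(\alpha)|\ge\h(\alpha)/2$. We
pass to a subsequence on which the restriction of $\iota$ to $\K$ is constant, and
replace $\K$, $f$ and $\alpha$ by their images. Thus all our numbers are complex,
and $\log|\alpha|\ge\h(\alpha)/2$. The root of unity $\zeta$ has bounded degree, so
we may also assume that it is constant.

We apply Lemma~\ref{lem:reduction}. By Lemma~\ref{lem:large}~(ii)
and~\eqref{eq:heights},
\begin{equation}\label{eq:arch}
\log|y_j|\ge d^{b_j}\h(\alpha)/4\ge\h(y_j)/8 .
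\end{equation}
Hence $U_j(y_j)\to1$ and $w^\ell\to\zeta^{-1}$. On a further subsequence, $w$
converges to a non-zero limit.

Now take a late term $\alpha$ of the sequence and a much later term $\alpha'$, with
corresponding numbers $y'_j$ and $w'$. Then
$$
(w/w')^\ell=\prod_{j=1}^rU_j(y_j)\prod_{j=1}^rU_j(y'_j)^{-1}.
$$
The heights of $y_1,\ldots,y_r,y'_1,\ldots,y'_r$ are as large and as widely
separated as we wish. Let $v$ be the place of $\LL=\K(\alpha,\alpha')$ given by the
inclusion in $\C$. Then $w/w'$ is principal at $v$. Moreover,
$\mu_v\ge1/(D^2[\K:\Q])$, and $\tau_v\ge1/8$ by~\eqref{eq:arch}. So
$\mu_v\tau_v\ge\kappa$. This contradicts Proposition~\ref{prop:runge} for the $2r$
functions $U_j$ and $U_j^{-1}$.
\end{proof}

\begin{remark}
If the coefficients of $f$ are algebraic integers, part~(ii) applies to every
$\alpha$ which is not an algebraic integer. Since two solutions are compared, the
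proof gives no bound for the height of the exceptions.
\end{remark}

\subsection{Independence of entire orbits}

We call the orbit of $\alpha$ \emph{multiplicatively independent} if it avoids $0$
and $\infty$ and no finite number of iterates of $\alpha$ are multiplicatively
dependent. For $\varphi=aX^{\pm d}$ this never happens, as
$\alpha_1/\alpha^{\pm d}=\alpha_2/\alpha_1^{\pm d}$. So the exclusion of monomials
below is necessary.

The proof adapts the arguments for primitive divisors of Ingram and
Silverman~\cite{IS} and of Gratton, Nguyen and Tucker~\cite{GNT}, making them
uniform in the point and in its field.

\begin{theorem}\label{thm:orbit}
Let $\varphi\in\K(X)$ be of degree at least $2$ and not a monomial, and let
$D\ge1$. Suppose that
\begin{itemize}
\item[(i)] both $0$ and $\infty$ are preperiodic for $\varphi$, or
\item[(ii)] Hypothesis~\ref{hyp:abc} holds.
\end{itemize}
Then all but finitely many $\alpha\in\ovQ$ with $[\K(\alpha):\K]\le D$ have a
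multiplicatively independent orbit.
\end{theorem}

\begin{proof}
We may assume that $h=\h(\alpha)\ge1$ and that~\eqref{eq:heights} holds. Suppose
that the iterates satisfy a relation, and let $N$ be the largest index with a
non-zero exponent. It is enough to prove $N\ll1$. Indeed, Lemmas~\ref{lem:BMZ}
and~\ref{lem:levels}~(iii) then bound $h$.

By Lemma~\ref{lem:levels}, we can fix $m\ge1$ such that $Z_m$ has more than $2D$
points and does not meet the orbits of $0$ and $\infty$. We enlarge $\K$ so that
these points are rational. Let $W$ be the union of $Z_0$ and the sets
$\varphi^{(i)}(Z_m)$ for $0\le i<m$. In case~(i) we add to $W$ the orbits of $0$ and
$\infty$. Let $S$ be a finite set of primes outside which $\varphi$ has good
reduction and the points of $W$ remain distinct.

Assume $N>m$, and put $\LL=\K(\alpha)$ and $y=\alpha_{N-m}$. Let $\fp$ be a prime
of $\LL$, not above $S$, with $y\equiv\theta\pmod\fp$ for some $\theta\in Z_m$. Then
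$\ord_\fp\alpha_N\ne0$. Because of the relation, $\alpha_i\equiv\omega\pmod\fp$ for
some $i<N$ and $\omega\in Z_0$. If $i\ge N-m$, then the distinct points
$\varphi^{(i-N+m)}(\theta)$ and $\omega$ of $W$ are congruent, which is impossible.
Therefore $i<N-m$ and
\begin{equation}\label{eq:old}
\alpha_i\equiv\omega,\qquad\varphi^{(N-m-i)}(\omega)\equiv\theta\pmod\fp .
\end{equation}
The two points in the second congruence are distinct by the choice of $m$.

In case~(i) both lie in $W$, so there is no such prime $\fp$. By
Lemma~\ref{lem:Levin}, $y$ lies in a fixed finite set, and~\eqref{eq:heights} gives
$N\ll1$.

In case~(ii), fix $i$, $\omega$ and $\theta$. For distinct points $P,Q$ of
$\PP^1(\LL)$, the sum of $\log\mathrm N\fp/[\LL:\Q]$ over the primes with
$P\equiv Q$ is at most $\h(P)+\h(Q)+\log2$. So this sum, taken over the primes
satisfying~\eqref{eq:old}, is both $O(d^ih)$ and $O(d^{N-i})$. Let $x$ be the image
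of $y$ under a fixed linear fractional map which sends three points of $Z_m$ to
$0,1,\infty$. This map has good reduction outside $S$. Also $x\ne0,1,\infty$,
because the orbit avoids $Z_0$. Hence
$$
\rho_\LL(x)\ll1+\sum_{i<N}\min\{d^ih,d^{N-i}\}\ll(d^Nh)^{1/2}.
$$
Considering the discriminant of the minimal polynomial of $\alpha$, we see that
$\delta_\LL\ll h$. Since $\h(x)=\h(y)+O(1)$, Hypothesis~\ref{hyp:abc} gives
$d^Nh\ll(d^Nh)^{1/2}+h$. Thus again $N\ll1$.
\end{proof}

\begin{remark}
For $D=1$ the hypothesis is applied only in the fixed field $\K(Z_m)$. For any $D$,
the same proof works if $\rho_\LL(x)$ is replaced in the hypothesis by
$\rho_\LL(x)^\vartheta$ with a fixed $\vartheta<2$.
\end{remark}

\subsection{Finiteness of points with three dependent iterates}

Theorem~\ref{thm:degree} leaves out the first few iterates of integral points. For
$s=3$ and $D=1$ we now include them, without using Hypothesis~\ref{hyp:abc}.

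\begin{theorem}\label{thm:three}
Let $f\in\K[X]$ be monic, of degree at least $2$ and not a monomial. Then only
finitely many $\alpha\in\K$ have three multiplicatively dependent iterates.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:orbit}~(i) we may assume that $0$ is not periodic.

The polynomial $f^{(2)}$ has two distinct roots $\theta_1,\theta_2$, say of
multiplicities $e_1,e_2$. This is clear if $f$ has two distinct roots. Otherwise
$f=(X-c)^d$ with $c\ne0$, and $f-c$ has $d$ distinct roots. We enlarge $\K$ so that
$f^{(2)}$ splits. We fix a finite set $S$ of primes such that the $S$-integers form
a principal ideal domain containing the coefficients of $f$, and such that the
differences of distinct roots of $f^{(2)}$ are $S$-units.

Suppose that $\h(\alpha)$ is large. Take a minimal dependent subset of the three
iterates, and replace $\alpha$ by its first member. By~\eqref{eq:heights}, the new
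height $h=\h(\alpha)$ is still large, and the subset has at least two members.
Lemma~\ref{lem:logs}~(i) gives a relation
\begin{equation}\label{eq:three}
\alpha^{k_0}\alpha_j^{k_1}\alpha_N^{k_2}=1,\qquad 0\le j<N,\quad k_2\ne0,
\end{equation}
where $k=\max|k_i|$ satisfies $\log k\ll N+\log h$. (For a subset with two members
we take $j=k_1=0$.) By Theorem~\ref{thm:height}, $\hfin(\alpha)<h/2$. So we can
embed $\K$ in $\C$ in such a way that $\log|\alpha|\ge h/2$.

\smallskip
\noindent\emph{Step 1: we have $h\ll N$.}
By~\eqref{eq:Fn}, the relation can be written as
$$
\alpha^M\exp\Lambda=1,\qquad\Lambda=\sum_{i=0}^{N-1}u_i\log F_1(\alpha_i),
$$
with integers $M$ and $u_i$, where $|u_i|\le2kd^N$ and $u_{N-1}=k_2\ne0$. By
Lemma~\ref{lem:large}~(ii), $|\log F_1(\alpha_i)|\asymp|\alpha_i|^{-e_0}$ and
$|\alpha_{i+1}|\ge|\alpha||\alpha_i|/2$. Suppose that $|\alpha|/(kd^N)$ exceeds a
large constant. Then the first non-zero term of $\Lambda$ dominates the sum of the
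others, and $0<|\Lambda|<1/2$. This contradicts $\alpha^M\exp\Lambda=1$, both for
$M=0$ and for $M\ne0$. Hence $h\ll N+\log h$, and so
\begin{equation}\label{eq:hN}
h\ll N,\qquad\log k\ll N .
\end{equation}
In particular, $N$ is large.

\smallskip
\noindent\emph{Step 2: the zeros of $\alpha_N$.}
We work with divisors $\fa=\sum_{\fp\notin S}n_\fp\fp$. We put
$\|\fa\|=\sum|n_\fp|\log\mathrm N\fp$, and write $\fa|_P$ for the part supported on
a set $P$. Let $\fa_n$ be the divisor of zeros of $\alpha_n$, so that
$\|\fa_n\|\ll d^nh$. At a prime outside $S$, either all $\alpha_n$ are integral or
all have a pole. Thus~\eqref{eq:three} gives
$k_0\fa_0+k_1\fa_j+k_2\fa_N=0$.

We claim that there are at most three divisors $\fb_i$, and integers $x_i$ with
$|x_i|\le k$, such that
\begin{equation}\label{eq:small}
k_2\fa_N=\sum_ix_i\fb_i,\qquad\prod_i(1+\|\fb_i\|)\ll h^2d^{2N/3}.
\end{equation}
If $j\le2N/3$, we take $\fa_0$ and $\fa_j$. If $j>2N/3$, let
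$\fg=\min(\fa_j,\fa_N)$. At the primes outside $S$ where $\alpha$ is integral,
$\alpha_N\equiv f^{(N-j)}(0)\pmod{\alpha_j}$. Since $f^{(N-j)}(0)\ne0$, this gives
$\|\fg\|\ll d^{N-j}\le d^{N/3}$. Let $P$ be the set of primes at which $\fg$ agrees
with $\fa_j$. On its complement $P'$, the divisor $\fg$ agrees with $\fa_N$. Hence
$$
k_2\fa_N=-k_0\,\fa_0|_P-k_1\,\fg|_P+k_2\,\fg|_{P'},
$$
which proves~\eqref{eq:small}.

\smallskip
\noindent\emph{Step 3: a linear form in logarithms.}
Put $y=\alpha_{N-2}$ and
$$
\gamma=\Bigl(\frac{y-\theta_1}{y-\theta_2}\Bigr)^{e_1e_2k_2}.
$$
We have $\log|y|\gg d^N$ by Lemma~\ref{lem:large}~(ii). So~\eqref{eq:hN} shows that
$|\gamma-1|\asymp|k_2/y|$. Therefore
\begin{equation}\label{eq:upper}
\gamma\ne1,\qquad-\log|\gamma-1|\gg d^N .
\end{equation}

Let $Q_i$ be the set of primes outside $S$ with $\ord_\fp(y-\theta_i)>0$, and define
the additive map $\pi(\fa)=e_2\,\fa|_{Q_1}-e_1\,\fa|_{Q_2}$. For $\fp\in Q_i$, the
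factorisation of $f^{(2)}(y)$ gives $\ord_\fp\alpha_N=e_i\ord_\fp(y-\theta_i)$. At a
pole of $y$ outside $S$, the number $\gamma$ is a unit. So the divisor of $\gamma$
is $k_2\pi(\fa_N)=\sum_ix_i\pi(\fb_i)$.

By the choice of $S$ and Dirichlet's $S$-unit theorem, $\pi(\fb_i)$ is the divisor
of some $\beta_i\in\K^*$ with $\h(\beta_i)\ll1+\|\fb_i\|$. Then
$\gamma\prod_i\beta_i^{-x_i}$ is an $S$-unit of height at most $\exp(O(N))$. It is
therefore a product of powers of fixed generators of the $S$-unit group, with
exponents at most $\exp(O(N))$ in absolute value. Lemma~\ref{lem:logs}~(ii),
together with~\eqref{eq:hN}, \eqref{eq:small} and~\eqref{eq:upper}, now gives
$$
d^N\ll N^3d^{2N/3}.
$$
This bounds $N$, and hence $h$ by~\eqref{eq:hN}, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMZ} F. Amoroso, D. Masser and U. Zannier, \emph{Bounded height in pencils
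of finitely generated subgroups}, Duke Math. J. \textbf{166} (2017), 2599--2642.

\bibitem{BBGMOS} A. B\'erczes, Y. Bugeaud, K. Gy\H ory, J. Mello, A. Ostafe and
M. Sha, \emph{Multiplicative dependence of rational values modulo approximate
finitely generated groups}, arXiv:2107.05371.

\bibitem{BOSS} A. B\'erczes, A. Ostafe, I. E. Shparlinski and J. H. Silverman,
\emph{Multiplicative dependence among iterated values of rational functions modulo
finitely generated groups}, Int. Math. Res. Not. (2021); arXiv:1811.04971.

\bibitem{Bom} E. Bombieri, \emph{On Weil's ``th\'eor\`eme de d\'ecomposition''},
Amer. J. Math. \textbf{105} (1983), 295--308.

\bibitem{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine geometry},
Cambridge Univ. Press, 2006.

\bibitem{BMZ} E. Bombieri, D. Masser and U. Zannier, \emph{Intersecting a curve
with algebraic subgroups of multiplicative groups}, Int. Math. Res. Not. (1999),
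1119--1140.

\bibitem{GNT} C. Gratton, K. Nguyen and T. J. Tucker, \emph{$ABC$ implies primitive
prime divisors in arithmetic dynamics}, Bull. Lond. Math. Soc. \textbf{45} (2013),
1194--1208.

\bibitem{HJ} K. He and W. Jian, \emph{Effective noncancellation and positivity for
simple linear recurrences}, arXiv:2612.20630.

\bibitem{H10} \emph{Hilbert's tenth problem over number fields}, preprint,
arXiv:2612.08971.

\bibitem{IS} P. Ingram and J. H. Silverman, \emph{Primitive divisors in arithmetic
dynamics}, Math. Proc. Cambridge Philos. Soc. \textbf{146} (2009), 289--302.

\bibitem{Lev} A. Levin, \emph{Integral points of bounded degree on affine curves},
Compos. Math. \textbf{152} (2016), 754--768.

\bibitem{LvdP} J. H. Loxton and A. J. van der Poorten, \emph{Multiplicative
dependence in number fields}, Acta Arith. \textbf{42} (1983), 291--302.

\bibitem{Mat} E. M. Matveev, \emph{An explicit lower bound for a homogeneous
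rational linear form in the logarithms of algebraic numbers, II}, Izv. Math.
\textbf{64} (2000), 1217--1269.

\bibitem{OSSZ} A. Ostafe, M. Sha, I. E. Shparlinski and U. Zannier, \emph{On
multiplicative dependence of values of rational functions and a generalisation of
the Northcott theorem}, Michigan Math. J. \textbf{68} (2019), 385--407;
arXiv:1706.05874.

\bibitem{Sha} M. Sha, \emph{Multiplicative dependence modulo subsets},
arXiv:2607.19917.

\bibitem{Silv} J. H. Silverman, \emph{The arithmetic of dynamical systems},
Springer, 2007.

\bibitem{Voj} P. Vojta, \emph{A more general $abc$ conjecture}, Int. Math. Res.
Not. (1998), 1103--1116.

\bibitem{You1} M. Young, \emph{On multiplicative independence of rational function
iterates}, Monatsh. Math. \textbf{192} (2020), 225--247.

\bibitem{You2} M. Young, \emph{On multiplicative dependence between elements of
polynomial orbits}, arXiv:2402.13712.

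\end{thebibliography}

\end{document}
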